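\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathbb S^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\mathcal F}
\newcommand{\hno}{\mathcal H^{N-1}}
\newcommand{\mm}{\mathbf m}
\newcommand{\MM}{\mathbf M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\title[Homogenization, phase transitions and optimal growth]{Homogenization in the gradient theory of phase transitions under optimal growth conditions}
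\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vectorial Cahn--Hilliard energy is considered, with a potential that oscillates at the scale of the transition layer and lies between $|p|^r$ and $|p|^q$ at infinity. In dimension $N\ge3$, convergence to an anisotropic perimeter is proved for $q\le\max\{2r-2,\frac{(N-1)r+2}{N-2}\}$. For every $r\ge2$ and every larger $q$ it is shown to fail. The convergence result covers stationary ergodic potentials that may vanish on open sets and need only be integrable in the space variable. Compactness is characterized in terms of the surface tension.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Van der Waals \cite{vdW} and of Cahn and Hilliard \cite{CH}, a mixture filling a container $\Omega\subset\R^N$ is described by a field $u:\Omega\to\R^d$. Its free energy is the sum of a double well potential and of a gradient term, which spreads interfaces over a small width $\e$. As $\e\to0$ the rescaled energy $\Gamma$-converges to a multiple of the area of the interface. This is due to Modica \cite{Mod} and Sternberg \cite{St} for $d=1$, and to Fonseca and Tartar \cite{FT} for vector fields.

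When the medium is heterogeneous at the same scale $\e$, the energy of $u\in H^1(U;\R^d)$ is
\[
\f_\e(u,U):=\int_U e_\e(u)\dd x,\qquad e_\e(u):=\frac1\e W\Big(\frac x\e,u\Big)+\e|\nabla u|^2 .
\]
We write $\f_\e(u):=\f_\e(u,\Omega)$, and set $\f_\e:=\infty$ on $L^1\setminus H^1$. Cristoferi, Fonseca, Hagerty and Popovici \cite{CFHP} proved compactness and $\Gamma$-convergence of $\f_\e$ to an anisotropic perimeter. They assume that $W$ is a Carath\'eodory function, periodic in $x$, with
\begin{equation}\label{eq:old}
W(x,a)=W(x,b)=0,\qquad W(x,p)\ge\widetilde W(p),
\end{equation}
where $\widetilde W\ge0$ is continuous and vanishes only at $a$ and $b$, and that
\begin{equation}\label{eq:rq}
\frac1C|p|^r-C\le W(x,p)\le C(1+|p|^q)
\end{equation}
with \emph{equal} exponents $r=q\ge2$.

Here we determine all pairs $2\le r\le q$ for which their theorem is true. The question is a vectorial one, since a scalar field can be truncated at the wells. For $d\ge2$ and $N\ge3$ the answer is
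\begin{equation}\label{eq:range}
q\le q_N(r):=\max\Big\{2r-2,\ \frac{(N-1)r+2}{N-2}\Big\},
\end{equation}
endpoint included. In three dimensions this reads $q\le2r+2$. Beyond this range, thin fibres on which $u$ is very large can couple distant parts of an interface, and it may happen that no subsequence converges to a perimeter.

We also remove the lower bound $\widetilde W$, replace boundedness in $x$ at finite values of $p$ by integrability, and replace periodicity by stationarity. The energy is then no longer comparable with the homogeneous one, and the surface tension may vanish. We identify the limit nevertheless, and give a necessary and sufficient condition for compactness.

Several other works combine homogenization and phase transitions. Oscillations in the gradient term were studied by Ansini, Braides and Chiad\`o Piat \cite{ABC} and, in random media, by Morfe \cite{Mor}. Marziani \cite{Mar} treated general stationary integrands. Her fields take values in $[0,1]$, and her integrands are comparable from both sides with a homogeneous one. Bounds on the surface tension are given in \cite{CFLV}. For heterogeneities much finer than $\e$ see \cite{CFG1,MW,Woj}, and for much coarser ones see \cite{CFG2}. Rough potentials that do not oscillate are considered in \cite{CDP}, again with matching upper and lower bounds. Degenerate random weights for functionals with linear growth are treated in \cite{RZ}.

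\subsection{Statement of the main results}

Let $N\ge2$, $d\ge1$ and $Q:=(-1/2,1/2)^N$. Let $(\tau_x)_{x\in\R^N}$ be a measurable, measure preserving, ergodic action on a probability space $(\Xi,\mathbb P)$, with expectation $\E$. We consider the following hypotheses.
\begin{itemize}
\item[(A0)] $W(x,p)=w(\tau_x\omega,p)$, where $\omega\in\Xi$ and $w:\Xi\times\R^d\to[0,\infty)$.
\item[(A1)] $w$ is measurable in $\omega$ and continuous in $p$.
\item[(A2)] There are $a\ne b$ in $\R^d$ such that $\E\, w(\cdot,p)=0$ if and only if $p\in\{a,b\}$.
\item[(A3)] $\Lambda_R:=1+\max_{|p|\le R}w(\cdot,p)$ belongs to $L^1(\Xi)$ for every $R$.
\item[(A4)] There are $C>0$ and $R_0>\max\{1,|a|,|b|\}$ such that one of the following holds, for a.e.\ $\omega$ and all $|p|\ge R_0$:
\begin{itemize}
\item[(a)] $N\ge3$ and $\frac1C|p|^r\le w(\omega,p)\le C|p|^q$, where $0\le r\le q\le q_N(r)$;
\item[(b)] $N=2$ and $\frac1C\le w(\omega,p)\le g(p)$ for some locally bounded $g$;
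\item[(c)] $w(\omega,p)\le Cw(\omega,sp)$ for all $s\ge1$.
\end{itemize}
\end{itemize}

\begin{remark}
Periodic potentials correspond to $\Xi=\R^N/\Z^N$, and those of \cite{CFHP} satisfy (A0)--(A4). Alternative (c) covers $\theta(x)W_0(p)$, where $W_0$ is a standard double well and $\theta\ge0$ is any integrable weight that is not identically zero.
\end{remark}

Set $\vartheta(s):=\min\{1,\max\{0,s\}\}$, $\gamma(s):=a+\vartheta(s)(b-a)$ and $\ell_\xi(x):=\xi\cdot x$.

\begin{definition}\label{def:sigma}
For a bounded open set $U$, $v\in H^1(U;\R^d)$ and a Lipschitz function $f$, let
\begin{gather*}
\mm_\e(v,U):=\inf\{\f_\e(u,U):u-v\in H^1_0(U;\R^d)\},\\
\MM_\e(f,U):=\int_\R\mm_\e\Big(\gamma\Big(\frac{f-t}\e\Big),U\Big)\dd t .
\end{gather*}
The surface tension is $\sigma(\xi):=\lim_{T\to\infty}T^{-N}\,\E\,\MM_1(\ell_\xi,TQ)$, for $\xi\in\R^N$.
\end{definition}

\begin{definition}
Let $\mathcal W:=\{z\in\R^N:z\cdot\xi\le\sigma(\xi)\text{ for all }\xi\}$. If $u=\gamma(\chi)$ with $\chi:\Omega\to\{0,1\}$ measurable, set
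\[
\f_0(u):=\inf\{\lambda(\Omega):\lambda\ge0\text{ Radon measure},\ z\cdot D\chi\le\lambda\text{ in }\mathcal D'(\Omega)\text{ for all }z\in\mathcal W\}.
\]
For all other $u\in L^1(\Omega;\R^d)$ set $\f_0(u):=\infty$.
\end{definition}

If $u\in BV(\Omega;\{a,b\})$ and $\nu_A$ is the outer normal to $A:=\{u=a\}$, then
\begin{equation}\label{eq:per}
\f_0(u)=\int_{\Omega\cap\partial^*A}\sigma(\nu_A)\dd\hno .
\end{equation}
Moreover, $\f_0=\infty$ outside $BV(\Omega;\{a,b\})$ provided that
\begin{equation}\label{eq:nondeg}
\sigma(\nu)+\sigma(-\nu)>0\quad\text{for all }\nu\in\Sn .
\end{equation}
Both facts are proved in Lemma \ref{lem:per}.

\begin{theorem}\label{thm:main}
Assume \textup{(A0)--(A3)} and, if $d\ge2$, \textup{(A4)}. Then $\sigma$ is well defined, finite, convex and positively $1$-homogeneous. For a.e.\ $\omega$ the following holds for every bounded Lipschitz open set $\Omega$ and every sequence $\e_n\to0^+$.
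\begin{itemize}
\item[(i)] Condition \eqref{eq:nondeg} holds if and only if every equi-integrable sequence with $\sup_n\f_{\e_n}(u_n)<\infty$ has a subsequence converging in $L^1$. In that case the limit belongs to $BV(\Omega;\{a,b\})$. Equi-integrability is automatic if $w\ge1/C$ for $|p|\ge R_0$.
\item[(ii)] $\f_{\e_n}$ $\Gamma$-converges to $\f_0$ in $L^1(\Omega;\R^d)$.
\end{itemize}
In the periodic case there is no exceptional $\omega$, $\sigma>0$ on $\Sn$, and $\sigma$ is given by the cell formula \eqref{eq:cell} of \cite{CFHP}.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $N\ge3$, $d\ge2$, $r\ge2$, $q>q_N(r)$ and $\Omega=Q$. There is a $Q$-periodic Carath\'eodory potential satisfying \eqref{eq:old} and \eqref{eq:rq} with the following property. For no sequence $\e_n\to0^+$ and no function $\sigma:\Sn\to[0,\infty)$ does $\f_{\e_n}$ have a $\Gamma$-limit in $L^1$ given by \eqref{eq:per} on $BV(\Omega;\{a,b\})$.
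\end{theorem}

\begin{corollary}
Let $2\le r\le q$. The conclusion of the main theorem of \cite{CFHP} holds for all periodic Carath\'eodory potentials satisfying \eqref{eq:old} and \eqref{eq:rq} if and only if $d=1$, or $N=2$, or $q\le q_N(r)$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} also covers the exponents $0\le r<2$, which are excluded in \cite{CFHP}. We do not prove that $q_N(r)$ is optimal for those.
\end{remark}

We comment on the proofs. Section \ref{sec:prel} collects preliminaries. In Section \ref{sec:tech} we cut off the large values of a field in a thin spherical shell, and this is where \eqref{eq:range} appears. The use of the Sobolev inequality on spheres is familiar from problems with nonstandard growth, see \cite{BS,BC}.

Section \ref{sec:sigma} studies $\sigma$. Averaging over the position $t$ of the interface makes $\MM_\e$ behave like a bulk energy. This imitates the use of the coarea formula for perimeters \cite{CT}, although no such formula is available for vector fields. The main step is Proposition \ref{prop:lens}, where we open a flat interface into a lens and fill the lens with the given field. The resulting inequality takes the place of the usual blow-up argument. It gives both compactness (Section \ref{sec:comp}) and the liminf inequality (Section \ref{sec:inf}). Recovery sequences are built in Section \ref{sec:sup}.

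Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. That thin fibres can create nonlocal effects is classical for conductivity problems, see \cite{BB}. Our fibres form a dyadic tree of the kind used in branched transport \cite{Xia}.

\section{Preliminaries}\label{sec:prel}

We fix an even mollifier $\rho\ge0$ supported in $B(0,1)$ and put $\rho_h:=h^{-N}\rho(\cdot/h)$. If $d=1$, $R_0$ is any number larger than $1$, $|a|$ and $|b|$. We write $\Lambda:=\Lambda_{R_0}$.

\subsection{Ergodic theorems}
For $h\in L^1(\Xi)$ set $h^\e(x):=h(\tau_{x/\e}\omega)$. We use the ergodic theorem (see \cite[Section 7.1]{JKO}) and its subadditive version \cite{AK} (see also \cite{LM}).

\begin{theorem}\label{thm:erg}
If $h\in L^1(\Xi)$, then a.s.\ $h^\e\rightharpoonup\E h$ weakly in $L^1_{\rm loc}(\R^N)$. In particular $\{h^{\e_n}\}$ is locally equi-integrable. Moreover $\fint_{LQ}h\circ\tau_y\dd y\to\E h$ in $L^1(\Xi)$ as $L\to\infty$.
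\end{theorem}

\begin{theorem}\label{thm:AK}
Let $0\le\mu(\cdot,P)\in L^1(\Xi)$ be defined for boxes $P$ with integer vertices. Suppose that $\mu$ is subadditive with respect to finite partitions into such boxes, and that $\mu(\tau_k\omega,P)=\mu(\omega,P+k)$ for $k\in\Z^N$. Then $T^{-N}\mu(\omega,TQ)$ converges a.s.\ as $T\to\infty$ along the even integers.
\end{theorem}

We will apply Theorem \ref{thm:erg} to countably many $h$, and \eqref{eq:as} below to countably many $\xi$. These families depend only on $w$. We fix $\omega$ for which all those limits hold, and for which the almost sure properties of $w$ hold at $\tau_x\omega$ for a.e.\ $x$. The set of such $\omega$ has full measure and is invariant under $\tau$. In the periodic case it is therefore the whole torus.

\subsection{Minimum problems}
When $\mm_\e(v,U)$ is finite it is attained, by Poincar\'e's inequality, Rellich's theorem and Fatou's lemma. The same argument shows that it is the increasing limit of the minima for the potentials $\min\{W,k\}$. These can be computed on a countable family of functions $v+\phi$ with $\phi\in C_c^\infty$. Hence all minima below are measurable in $\omega$ and in the parameter $t$.

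\subsection{Anisotropic perimeters}

\begin{lemma}\label{lem:per}
Let $\sigma\ge0$ be finite, convex and positively $1$-homogeneous, and let $u=\gamma(\chi)$ with $\chi:\Omega\to\{0,1\}$.
\begin{itemize}
\item[(i)] If $\chi\in BV(\Omega)$, then \eqref{eq:per} holds.
\item[(ii)] Condition \eqref{eq:nondeg} holds if and only if $\mathcal W$ spans $\R^N$. In that case $\f_0(u)<\infty$ implies $\chi\in BV(\Omega)$.
\item[(iii)] There are $f_k\in C_c^\infty(\R^N)$ with $f_k\to\chi$ in $L^1(\Omega)$ and $\limsup_k\int_\Omega\sigma(\nabla f_k)\dd x\le\f_0(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\sigma$ is the support function of $\mathcal W$. This gives (i) and the first assertion of (ii). Now let $\lambda$ be a finite measure admissible for $\f_0(u)$. For $z\in\mathcal W$ the distribution $\lambda-z\cdot D\chi$ is a nonnegative measure. It is finite, as one sees by testing with cut-off functions increasing to $1$ whose gradients are bounded in $L^1$. This proves (ii).

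Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\psi_i\}$ on $\overline\Omega$ and balls $B_i$ such that $x+hB_i\Subset\Omega$ for $x\in\overline\Omega\cap\operatorname{supp}\psi_i$ and all small $h>0$. Take probability densities $\phi_i\in C_c^\infty(B_i)$, extend $\chi$ by zero, and set
\[
\chi_{i,h}(x):=\int\chi(x+hy)\phi_i(y)\dd y,\qquad f_h:=\sum_i\psi_i\chi_{i,h}.
\]
In $\Omega$ we have $\nabla f_h=\sum_i\psi_i\nabla\chi_{i,h}+\sum_i(\chi_{i,h}-\chi)\nabla\psi_i$. Mollifying the inequalities $z\cdot D\chi\le\lambda$, we get
\[
\int_\Omega\sigma(\nabla f_h)\dd x\le\sum_i\int_\Omega\int\psi_i(x-hy)\phi_i(y)\dd y\dd\lambda(x)+C\sum_i\|\chi_{i,h}-\chi\|_{L^1(\Omega)}.
\]
The right-hand side tends to $\lambda(\Omega)$ as $h\to0$.
\end{proof}

\section{Preliminary technical results}\label{sec:tech}

We first show that the averaged condition (A2) suffices to separate the phases.

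\begin{lemma}\label{lem:phases}
Let $\{u_n\}$ be equi-integrable with $\sup_n\f_{\e_n}(u_n)<\infty$. There are $\chi_n:\Omega\to\{0,1\}$ with $u_n-\gamma(\chi_n)\to0$ in $L^1(\Omega;\R^d)$. Any such $\chi_n$, extended by zero, satisfy
\begin{equation}\label{eq:slow}
\|\chi_n*\rho_{h_n}-\chi_n\|_{L^1(\R^N)}\to0\qquad\text{whenever }h_n=o(\sqrt{\e_n}).
\end{equation}
\end{lemma}

\begin{proof}
By (A1) and (A2), every $p\notin\{a,b\}$ lies in a ball $O$ with rational center and radius such that $h:=\inf_{p'\in O}w(\cdot,p')$ has $\E h>0$. Let $\zeta\in C_c^\infty(O;[0,1])$ equal $1$ near $p$, and put $g_n:=\zeta(u_n)$ and $h_L:=\fint_{LQ}h\circ\tau_y\dd y$. Since $\|\nabla u_n\|_{L^1}\le C\e_n^{-1/2}$, for $\Omega'\Subset\Omega$ and large $n$ we have
\[
\int_{\Omega'}h_L^{\e_n}g_n\dd x=\fint_{LQ}\int_{\Omega'+\e_ny}h^{\e_n}(x)\,g_n(x-\e_ny)\dd x\dd y\le\int_\Omega h^{\e_n}g_n\dd x+o(1)=o(1).
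\]
Here we used that $g_n(\cdot-\e_ny)-g_n$ is bounded and tends to zero locally in measure, uniformly in $y\in LQ$, and that $h^{\e_n}$ is equi-integrable. Therefore
\[
\E h\,\limsup_n\int_{\Omega'}g_n\dd x\le|\Omega|\,\E|h_L-\E h|,
\]
and the right-hand side vanishes as $L\to\infty$. It follows that $|\{u_n\in K\}|\to0$ for every compact $K\subset\R^d\setminus\{a,b\}$. By equi-integrability, $\dist(u_n,\{a,b\})\to0$ in $L^1$. Finally, \eqref{eq:slow} follows from the bound on $\|\nabla u_n\|_{L^1}$.
\end{proof}

Let $\Pi(m,p)$ be the projection of $p$ onto the closed ball of radius $m$ centered at the origin. It is $1$-Lipschitz in each variable. Each alternative of (A4) gives
\begin{equation}\label{eq:rough}
e_\e(\Pi(R,u))\le C_R\,e_\e(u)\qquad\text{for }R\ge R_0 .
\end{equation}
The next lemma joins $u$ to $\Pi(R,u)$ at a cost proportional to the energy.

\begin{lemma}\label{lem:cut}
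Assume \textup{(A4)}. For each $A>0$ there are $R\ge R_0$ and $C_A$ with the following property. Let $B=B(x_0,4D)$, $\e\le D$, and let $u\in H^1(B;\R^d)$ satisfy
\[
\mu:=\f_\e(u,B)\le AD^{N-1},\qquad|\{|u|>R_0\}|\le|B|/2 .
\]
Put $\overline m:=\max\{R,|u|\}$. Then there is $m\in R+H^1_0(B)$ such that $R\le m\le\overline m$, $m=\overline m$ in $B(x_0,2D)$, and $\f_\e(\Pi(m,u),B)\le C_A\mu$.
\end{lemma}

\begin{proof}
We take $x_0=0$. Poincar\'e's inequality for $(|u|-R_0)^+$ gives
\begin{equation}\label{eq:poinc}
\frac\e{D^2}\int_{\{|u|>2R_0\}}|u|^2\dd x\le C\mu .
\end{equation}

In case (c) take $R:=2R_0$ and $m:=R+\phi(\overline m-R)$, where $\phi$ is a cut-off function between $B(0,2D)$ and $B$. The potential term is controlled by (c), and the gradient term by \eqref{eq:poinc}.

In case (b) let $g:=(|u|-2R_0)^+$. Young's inequality, the lower bound on $w$ and \eqref{eq:poinc} give $\int_B(|\nabla g|+g/D)\le C\mu\le CAD$. So $g\le CA$ on some circle $\{|x|=t\}$ with $2D<t<3D$. Take $R:=2R_0+CA$, let $m:=\overline m$ inside the circle and $m:=R$ outside, and use \eqref{eq:rough}.

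We turn to case (a). With $\alpha:=\frac{N-1}{N-2}$, condition \eqref{eq:range} says that
\[
\frac q2+1\le\max\Big\{r,\ \alpha\Big(\frac r2+1\Big)\Big\}.
\]

\emph{Step 1.} For $R\ge4R_0$ and $j\ge0$ set
\[
K_j:=2^jR,\qquad G_j:=K_j^{r/2+1}+\frac{\e K_j^2}D,\qquad H_j:=G_j^\alpha+K_j^r,\qquad s_j:=\frac{\e K_j^2}{H_j}.
\]
Then $H_j\ge K_j^{q/2+1}$ and
\begin{equation}\label{eq:sj}
s_j\le DG_j^{1-\alpha}\le DK_j^{1-\alpha}.
\end{equation}
Fix $R$ so large that $\sum_jK_j^{1-\alpha}\le1$. Let $S_j:=\sum_{i\ge j}s_i$. For $t\in(2D,3D)$ consider the shells
\[
A_j(t):=\{t+S_{j+1}<|x|<t+S_j\}\subset B .
\]
Let $\Theta$ be the radial function equal to $\infty$ for $|x|\le t$ and to $R$ for $|x|\ge t+S_0$, and decreasing linearly from $K_{j+1}$ to $K_j$ across $A_j(t)$. Put $m:=\min\{\Theta,\overline m\}$.

In $A_j(t)$ the field $\Pi(m,u)$ differs from $u$ only where $|u|>\Theta\ge K_j$. There its energy density is at most
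\[
C\Big(\frac{K_j^q}\e+\frac{\e K_j^2}{s_j^2}+\e|\nabla u|^2\Big)\le C\Big(\frac{H_j}{s_j}+\e|\nabla u|^2\Big).
\]
Together with \eqref{eq:rough}, this gives
\begin{equation}\label{eq:cutcost}
\f_\e(\Pi(m,u),B)\le C\mu+C\sum_jH_ja_j(t),\qquad a_j(t):=\frac{|A_j(t)\cap\{|u|>K_j\}|}{s_j}.
\end{equation}
The same bound holds for $\e\int|\nabla\min\{m,K_i\}|^2$, uniformly in $i$. Thus $m\in H^1(B)$ as soon as the sum is finite.

\emph{Step 2.} We choose $t$. Let $g_j:=\vartheta(2|u|/K_j-1)$ and
\[
b_j(t):=\frac{G_j}{s_j}\int_{A_j(t)}\Big(|\nabla g_j|+\frac{g_j}D\Big)\dd x .
\]
A point belongs to $A_j(t)$ for a set of $t$ of length at most $s_j$. Moreover $g_j=0$ where $|u|\le K_j/2$, and $\nabla g_j=0$ a.e.\ where $|u|\ge K_j$. Summing geometric series, and then using Young's inequality and \eqref{eq:poinc}, we obtain
\[
\int_{2D}^{3D}\sum_jb_j\dd t\le C\int_{\{|u|>R/2\}}\Big(|u|^{r/2}+\frac{\e|u|}D\Big)\Big(|\nabla u|+\frac{|u|}D\Big)\dd x\le C\mu .
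\]
If $r>0$, we find in the same way that $\int_{2D}^{3D}\sum_jK_j^ra_j\dd t\le C\int_{\{|u|>R\}}|u|^r\le C\e\mu$. So there is $t$ with
\begin{equation}\label{eq:goodt}
\sum_jb_j(t)\le\frac{C\mu}D\qquad\text{and, if }r>0,\qquad\sum_jK_j^ra_j(t)\le C\mu .
\end{equation}
If $r=0$, then $K_j^r\le G_j^\alpha$. In both cases it remains to estimate $\sum_jG_j^\alpha a_j$.

\emph{Step 3.} Let $\bar g_j:\Sn\to[0,1]$ be the average of $g_j$ along the radii of $A_j(t)$. Then $\|\bar g_j\|_{W^{1,1}(\Sn)}\le CD^{2-N}b_j/G_j$. At a point where $|u|>K_j$ we have $g_j=1$, so either $\bar g_j\ge1/2$ or $|g_j-\bar g_j|\ge1/2$. We use the embedding $W^{1,1}(\Sn)\subset L^\alpha(\Sn)$ for the first set, and Poincar\'e's inequality along the radii for the second:
\[
a_j\le CD^{N-1}\int_{\Sn}\bar g_j^{\,\alpha}\dd\hno+C\int_{A_j(t)}|\nabla g_j|\dd x\le C\Big(\frac{b_j}{G_j}\Big)^\alpha+C\frac{s_jb_j}{G_j}.
\]
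By \eqref{eq:sj} and \eqref{eq:goodt},
\[
\sum_jG_j^\alpha a_j\le C\Big(\sum_jb_j\Big)^\alpha+CD\sum_jb_j\le C\Big(\frac\mu D\Big)^\alpha+C\mu\le C\big(A^{\frac1{N-2}}+1\big)\mu .
\]
In view of \eqref{eq:cutcost}, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:trunc}
Let $\{u_n\}$ be as in Lemma \ref{lem:phases}, and suppose that $e_{\e_n}(u_n)\dd x\stackrel*\rightharpoonup\lambda$ in $\Omega$. For $A>0$ let
\[
Y_A:=\{x\in\Omega:\lambda(\Omega\cap B(x,s))\le As^{N-1}\text{ for all }s>0\}.
\]
There are a constant $C_A$ and a sequence $\{v_n\}$, bounded in $L^\infty$ and of bounded energy, such that $v_n-u_n\to0$ in $L^1$ and
\[
\limsup_n\mm_{\e_n}(v_n,U)\le\lambda(U)+C_A\,\lambda\big(\overline U\setminus(U\cap Y_A)\big)\quad\text{for every open }U\Subset\Omega .
\]
\end{proposition}

\begin{proof}
If $d=1$, project $u_n$ onto the segment joining $a$ and $b$. This does not increase the energy density. Otherwise let $R$ be given by Lemma \ref{lem:cut} for the constant $10^NA$, and set $v_n:=\Pi(R,u_n)$. By \eqref{eq:rough} and Lemma \ref{lem:phases}, only the last assertion needs proof.

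The set $Y_A$ is relatively closed. Let $Z\subset U\cap Y_A$ be compact, put $Z_s:=\{\dist(\cdot,Z)\le s\}$, and take $D$ with $Z_{9D}\subset U$. Let $\{x_i\}$ be a maximal $D$-separated subset of $\{\dist(\cdot,Z)=5D\}$. The closures of the balls $B_i:=B(x_i,4D)$ have bounded overlap, lie in $U\setminus Z$, and satisfy $\lambda(\overline B_i)\le A(10D)^{N-1}$. Hence for large $n$ Lemma \ref{lem:cut} applies to $u_n$ in each $B_i$. It gives functions $m_i$, which we extend by $R$.

Define $m:=\max\{R,|u_n|\}$ in $Z_{5D}$ and $m:=\max\{R,\max_im_i\}$ elsewhere. The two expressions agree near $\{\dist(\cdot,Z)=5D\}$, so $\Pi(m,u_n)$ is admissible for $\mm_{\e_n}(v_n,U)$. At a.e.\ point it agrees, together with its gradient, with $u_n$, with $v_n$, or with some $\Pi(m_i,u_n)$. Thus
\[
\mm_{\e_n}(v_n,U)\le\f_{\e_n}(u_n,Z_{5D})+C_A\f_{\e_n}(u_n,U\setminus Z_{5D})+C_A\sum_i\f_{\e_n}(u_n,B_i).
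\]
The upper limit is at most $\lambda(U)+C_A\lambda(\overline U\setminus Z)$. We conclude by inner regularity of $\lambda$.
\end{proof}

\section{Properties of the function $\sigma$}\label{sec:sigma}

This section uses only (A0)--(A3). Let $|\nabla f|\le G$; constants may depend on $G$. At each point we have
\begin{equation}\label{eq:profile}
\int_\R e_\e\Big(\gamma\Big(\frac{f-t}\e\Big)\Big)\dd t\le C\Lambda^\e .
\end{equation}
Consequently, for finitely many disjoint open sets $U_i\subset U$,
\begin{equation}\label{eq:sub}
\MM_\e(f,U)\le\sum_i\MM_\e(f,U_i)+C\int_{U\setminus\bigcup_iU_i}\Lambda^\e\dd x .
\end{equation}
The value $\MM_\e(f,U)$ does not change if we add a constant to $f$, or modify $f$ on a compact subset of $U$. For a cube $P$ and $0<\delta<1/2$, let $P^\delta$ be the concentric cube shrunk by the factor $1-\delta$. Interpolating in $P\setminus P^\delta$ between $f$ and an affine function, we get
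\begin{equation}\label{eq:compare}
\MM_\e(f,P)\le\MM_\e(\ell_\xi,P^\delta)+C\int_{P\setminus P^\delta}\Lambda^\e\dd x\qquad\text{if }|\nabla f-\xi|\le2\delta\text{ in }P .
\end{equation}
Finally, $\MM_\e(\ell_\xi,U)=\e^N\MM_1(\ell_\xi,U/\e)$, and translating $U$ by $y$ in $\MM_1(\ell_\xi,U)$ amounts to replacing $\omega$ by $\tau_y\omega$.

\begin{lemma}\label{lem:sigma}
The function $\sigma$ is well defined, locally Lipschitz and positively $1$-homogeneous. For each $\xi$,
\begin{equation}\label{eq:as}
T^{-N}\MM_1(\ell_\xi,TQ)\to\sigma(\xi)\qquad\text{a.s.\ and in }L^1(\Xi).
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{thm:AK} gives a.s.\ convergence along the even integers. For fixed $c$, a.s.\ $\int_{(T+c)Q\setminus(T-c)Q}\Lambda^1=o(T^N)$. By \eqref{eq:sub}, the limit therefore exists along real $T$ and is invariant under every $\tau_y$. So it is deterministic. The random variables in \eqref{eq:as} are dominated by $C\fint_{TQ}\Lambda^1$, which converges in $L^1(\Xi)$. This proves \eqref{eq:as}. Local Lipschitz continuity follows from \eqref{eq:compare}.

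For $s>0$ we have $\MM_1(\ell_{s\xi},TQ)=s\int\mm_1(\gamma(s(\ell_\xi-t)),TQ)\dd t$. Interpolate between $\gamma(s(\ell_\xi-t))$ and $\gamma(\ell_\xi-t)$ in $TQ\setminus(T-1)Q$. As in \eqref{eq:profile}, this gives
\[
\MM_1(\ell_{s\xi},TQ)\le s\,\MM_1(\ell_\xi,(T-1)Q)+C_s\int_{TQ\setminus(T-1)Q}\Lambda^1\dd x .
\]
Hence $\sigma(s\xi)\le s\sigma(\xi)$. Replacing $s$ by $1/s$ gives equality.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $G,\eta>0$ and let $B$ be bounded. There are $L\in\N$ and, for each $n$, a grid $\mathcal P_n$ of open cubes of side $L\e_n$ such that
\[
\limsup_n\sum_{P\in\mathcal P_n,\ P\cap B\ne\emptyset}\Big(\MM_{\e_n}(f_n,P)-\int_P\sigma(\nabla f_n)\dd x\Big)^+\le\eta
\]
whenever $f_n\in C^2(\R^N)$, $|\nabla f_n|\le G$ and $\e_n\|\nabla^2f_n\|_\infty\to0$.
\end{lemma}

\begin{proof}
Take $G$ and $1/\delta$ to be integers, and let $\mathcal N$ be a finite $\delta$-net in $\overline B(0,G)$. Consider the random variable
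\[
h:=\sum_{\xi\in\mathcal N}\Big(\frac{\MM_1(\ell_\xi,LQ^\delta)}{L^N}-\sigma(\xi)\Big)^++\frac C{L^N}\int_{LQ\setminus LQ^\delta}\Lambda^1\dd x+C\delta .
\]
By \eqref{eq:as} we can fix $L$ with $\E h\le C'\delta$, where $C'$ is independent of $\delta$. For large $n$, on every cube $P=x+L\e_nQ$ the gradient of $f_n$ stays within $2\delta$ of some $\xi\in\mathcal N$. By \eqref{eq:compare} and the Lipschitz continuity of $\sigma$, the term of the sum corresponding to $P$ is at most $|P|h^{\e_n}(x)$. Averaging over the translates of a grid, we find one for which the sum of these bounds is at most $\int_{B'}h^{\e_n}$, where $B'$ is a fixed bounded neighborhood of $\overline B$. This integral tends to $|B'|\,\E h$, which is less than $\eta$ for small $\delta$.
\end{proof}

\begin{lemma}
The function $\sigma$ is convex.
\end{lemma}

\begin{proof}
Let $\xi\in\R^N$ and $\varphi\in C_c^\infty(Q)$. By \eqref{eq:as}, \eqref{eq:sub} and Lemma \ref{lem:grid}, a.s.
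\[
\sigma(\xi)=\lim_n\MM_{\e_n}(\ell_\xi+\varphi,Q)\le\int_Q\sigma(\xi+\nabla\varphi)\dd x .
\]
So $\sigma$ is continuous and quasiconvex, which for scalar test functions means convex (see \cite[Chapter 5]{Dac}).
\end{proof}

We now fix a countable dense set $\mathcal D\subset\R^N$ of points where $\sigma$ is differentiable. Since $\nabla\sigma(\nu)\in\mathcal W$ and $\nabla\sigma(\nu)\cdot\nu=\sigma(\nu)$ for $\nu\in\mathcal D$, a comparison of support functions gives
\begin{equation}\label{eq:hull}
\mathcal W=\overline{\operatorname{conv}}\,\{\nabla\sigma(\nu):\nu\in\mathcal D\}.
\end{equation}

\begin{lemma}\label{lem:periodic}
Let $W$ be periodic and $\nu\in\Sn$. Let $\widetilde u_\nu$ be the convolution of $\gamma(\mathbf 1_{\{\ell_\nu>0\}})$ with any mollifier supported in $B(0,1)$. Then
\begin{equation}\label{eq:cell}
\sigma(\nu)=\lim_{T\to\infty}\frac1{T^{N-1}}\inf_{Q_\nu}\mm_1(\widetilde u_\nu,TQ_\nu)>0,
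\end{equation}
where $Q_\nu$ ranges over the centered unit cubes with two faces orthogonal to $\nu$.
\end{lemma}

\begin{proof}
By (A3) and periodicity, a field with bounded values and bounded gradient has bounded energy $\f_1$ in each unit cell.

\emph{Step 1.} Let $v$ be a minimizer for $g(T):=\mm_1(\widetilde u_\nu,TQ_\nu)$. Tile the hyperplane $\{\ell_\nu=t\}$ with translates of $(T+4\sqrt N)Q_\nu$ centered on it. In each tile contained in $SQ$, place an integer translate of $v$ within distance $\sqrt N$ of the center, and join it to $\gamma(\ell_\nu-t)$ across a layer of unit width. The energy of a tile is at most $g(T)+CT^{N-2}$. Integrating in $t$, and using \eqref{eq:profile} near $\partial(SQ)$, we get
\[
\MM_1(\ell_\nu,SQ)\le S^NT^{1-N}\big(g(T)+CT^{N-2}\big)+CTS^{N-1}.
\]
Hence $\sigma(\nu)\le T^{1-N}g(T)+C/T$, uniformly in $Q_\nu$.

\emph{Step 2.} Let $T_n\to\infty$, $\e_n:=1/T_n$, and let $\delta>0$ be small. Apply Lemma \ref{lem:grid} to the cubes in $Q_\nu^\delta$ that meet $\{0<\ell_\nu<\delta+\e_n\}$, and \eqref{eq:profile} near $\partial Q_\nu^\delta$. This gives
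\[
\limsup_n\fint_0^\delta\mm_{\e_n}\Big(\gamma\Big(\frac{\ell_\nu-t}{\e_n}\Big),Q_\nu^\delta\Big)\dd t\le\sigma(\nu).
\]
Choose $t_n\in(0,\delta)$ at which the integrand does not exceed its mean. In $Q_\nu\setminus Q_\nu^\delta$ bring the transition layer from height $t_n$ to height $0$ along a graph of bounded slope, at a cost $C\delta$. Then change the profile to $\widetilde u_\nu(\cdot/\e_n)$, at a cost $C\e_n$. We obtain $\limsup_nT_n^{1-N}g(T_n)\le\sigma(\nu)+C\delta$.

\emph{Step 3.} There is $c>0$ such that $\f_1(u,x+Q)\ge c$ whenever $|\fint_{x+Q}u-a|=|b-a|/2$. Otherwise periodicity, Poincar\'e's inequality and Fatou's lemma would give $p\notin\{a,b\}$ with $\int_QW(y,p)\dd y=0$. Extend $v$ by $\widetilde u_\nu$. By continuity of the mean, each line parallel to $\nu$ contains a point $x$ at which this condition holds for $v$. Take lines through $TQ_\nu$ at distance at least $2\sqrt N$ from each other and from the lateral faces. The corresponding cubes are disjoint and carry no energy outside $TQ_\nu$. Thus $g(T)\ge c'T^{N-1}$ for large $T$.
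\end{proof}

The next inequality is the basis of the two sections that follow.

\begin{proposition}\label{prop:lens}
Let $\{v_n\}$ be bounded in $L^\infty$ with $\sup_n\f_{\e_n}(v_n)<\infty$, and let $\chi_n:\Omega\to\{0,1\}$ satisfy $v_n-\gamma(\chi_n)\to0$ in $L^1$. Let $0\le\varphi_n\in C^2(\R^N)$ be supported in a fixed compact subset of $\Omega$, with $\sup_n\|\nabla\varphi_n\|_\infty<\infty$ and $\e_n\|\nabla^2\varphi_n\|_\infty\to0$. For $\nu\in\mathcal D$ set $U_{n,t}:=\{\ell_\nu<t<\ell_\nu+\varphi_n\}$. Then
\[
\liminf_n\Big[\int_\R\mm_{\e_n}(v_n,U_{n,t})\dd t+\int_\Omega\chi_n\big(\sigma(\nu+\nabla\varphi_n)-\sigma(\nu)\big)\dd x\Big]\ge0 .
\]
\end{proposition}

\begin{proof}
Write $\e:=\e_n$, $g:=\ell_\nu$ and $f:=\ell_\nu+\varphi_n$. Fix $\eta>0$ and a cube $B=SQ\Supset\Omega$, and take the grids of Lemma \ref{lem:grid}. Let $L'$ be such that $f$ and $g$ oscillate by at most $L'\e$ on each cube of the grid.

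\emph{Step 1.} Set $\hat\chi_n:=\vartheta(3\chi_n*\rho_\e-1)$ and $\hat v_n:=\gamma(\hat\chi_n)$. Then $|\nabla\hat\chi_n|\le C/\e$, and $\hat\chi_n-\chi_n\to0$ in $L^1$ by \eqref{eq:slow}. Call a cube $P\in\mathcal P_n$ contained in $B$ \emph{pure} if $\hat\chi_n\equiv0$ or $\hat\chi_n\equiv1$ on $P$. Any other cube $P\subset B$ contains a point where $1/3<\chi_n*\rho_\e<2/3$. In a ball of radius $c\e$ about that point, $|\chi_n*\rho_\e-\chi_n|\ge1/4$. Hence $|P|\le C_L\int_P|\chi_n*\rho_\e-\chi_n|$. It follows that the part $E_n$ of $B$ not covered by pure cubes satisfies $|E_n|\to0$.

\emph{Step 2.} Let $\psi\in C_c^\infty(\Omega;[0,1])$ equal $1$ on the supports of the $\varphi_n$. Define
\begin{gather*}
\alpha_t:=\vartheta\Big(\frac{f-t}\e+L'+2\Big),\qquad\beta_t:=\vartheta\Big(\frac{g-t}\e-L'-1\Big),\\
\zeta_t:=\vartheta\Big(1+\frac{f-t}\e\Big)\,\vartheta\Big(1+\frac{t-g}\e\Big),\\
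w_t:=\gamma\big(\hat\chi_n\alpha_t+(1-\hat\chi_n)\beta_t\big)+\psi\zeta_t(v_n-\hat v_n).
\end{gather*}
Near $\partial B$ we have $w_t=\gamma(\beta_t)$. So, up to a shift of $t$, these fields are competitors for $\MM_\e(\ell_\nu,B)$. On $\{\zeta_t>0\}=\{g-\e<t<f+\e\}$ we have $\alpha_t=1$ and $\beta_t=0$, and hence $w_t=\hat v_n+\psi\zeta_t(v_n-\hat v_n)$.

\emph{Step 3.} We modify $w_t$ and estimate its energy in three regions.

In $U_{n,t}$ we have $w_t=v_n$, and we replace it by a minimizer for $\mm_\e(v_n,U_{n,t})$.

A point belongs to $\{\zeta_t>0\}\setminus U_{n,t}$ for a set of $t$ of length $2\e$. The energy in this region, integrated in $t$, is therefore at most
\begin{multline*}
2\int_B\max_{0\le s\le1}W\Big(\frac x\e,\hat v_n+s\psi(v_n-\hat v_n)\Big)\dd x\\
+C|E_n|+C\int_\Omega\big(\e^2|\nabla v_n|^2+|v_n-\hat v_n|^2\big)\dd x .
\end{multline*}
The last two terms tend to zero. The first integrand is bounded by $\Lambda_R^\e$ for a fixed $R\in\N$. Outside a set of vanishing measure it is also bounded by $h_k^\e$, where $h_k:=\max\{w(\cdot,p):\dist(p,\{a,b\})\le1/k\}$. Since $\E h_k\to0$ as $k\to\infty$, the first term tends to zero as well.

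It remains to consider $\{\zeta_t=0\}$. Let $P$ be pure with $\hat\chi_n\equiv1$. If $\alpha_t\equiv0$ or $\alpha_t\equiv1$ on $P$, there is no energy in $P\cap\{\zeta_t=0\}$. Otherwise $f-t<-\e$ throughout $P$. Then $\zeta_t=0$ and $w_t=\gamma(\alpha_t)$ on $P$, and we replace $w_t$ by a minimizer in $P$. After integration in $t$, the contribution of $P$ is at most $\MM_\e(f,P)$. In the same way, a pure cube with $\hat\chi_n\equiv0$ contributes at most $\MM_\e(g,P)$. At a point of $E_n$ where $\zeta_t=0$, the field $w_t$ equals $a$ or $b$ unless $t$ lies in two intervals of length $(L'+1)\e$, and $e_\e(w_t)\le C\Lambda^\e/\e$. So $E_n$ contributes at most $C(L'+1)\int_{E_n}\Lambda^\e$, which tends to zero.

Summing up and using Lemma \ref{lem:grid}, we find
\begin{multline*}
\MM_\e(\ell_\nu,B)\le\int_\R\mm_\e(v_n,U_{n,t})\dd t\\
+\int_B\big(\chi_n\sigma(\nu+\nabla\varphi_n)+(1-\chi_n)\sigma(\nu)\big)\dd x+2\eta+o(1).
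\end{multline*}
By \eqref{eq:as} the left-hand side tends to $|B|\sigma(\nu)$. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\section{Compactness}\label{sec:comp}

\begin{proposition}\label{prop:comp}
Let $\sup_n\f_{\e_n}(u_n)<\infty$. If $w\ge1/C$ for $|p|\ge R_0$, then $\{u_n\}$ is equi-integrable. If $\{u_n\}$ is equi-integrable and \eqref{eq:nondeg} holds, then $\{u_n\}$ is relatively compact in $L^1(\Omega;\R^d)$.
\end{proposition}

\begin{proof}
In the first case, $(|u_n|-R_0)^+$ vanishes outside a set of measure $O(\e_n)$, and its gradient is bounded in $L^1$ by Young's inequality. It is therefore bounded in $L^{N/(N-1)}(\Omega)$.

For the second assertion, pass to a subsequence and take $\chi_n$ from Lemma \ref{lem:phases} and $v_n$ from Proposition \ref{prop:trunc}. We may assume that $\chi_n\stackrel*\rightharpoonup\chi$ in $L^\infty$. It suffices to show that $\chi\in\{0,1\}$ a.e.

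\emph{Step 1.} Let $\varphi_n$ be uniformly Lipschitz, supported in a fixed compact subset of $\Omega$, and uniformly convergent to zero. We claim that
\begin{equation}\label{eq:claim}
\int_\Omega\chi_n\nabla\varphi_n\dd x\to0 .
\end{equation}
Replace $\varphi_n$ by $\varphi_n*\rho_{h_n}+\|\varphi_n\|_\infty\psi$, where $h_n:=\e_n^{3/4}$ and $\psi\in C_c^\infty(\Omega;[0,1])$ equals $1$ near the supports. By \eqref{eq:slow} the integral changes by $o(1)$. Proposition \ref{prop:lens} now applies to $s\varphi_n$ for each $s>0$, and
\[
\int_\R\mm_{\e_n}(v_n,U_{n,t})\dd t\le s\int_\Omega\varphi_n\,e_{\e_n}(v_n)\dd x\to0 .
\]
Dividing by $s$ and letting $s\to0$, we get $\liminf_n\nabla\sigma(\nu)\cdot\int\chi_n\nabla\varphi_n\ge0$ for all $\nu\in\mathcal D$. The same argument applies to the opposite of the original sequence. By \eqref{eq:hull} and Lemma \ref{lem:per}(ii), the vectors $\nabla\sigma(\nu)$ span $\R^N$. This proves \eqref{eq:claim}.

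\emph{Step 2.} Claim \eqref{eq:claim} remains true if the Lipschitz bound is replaced by a bound in $H^1$. Indeed, by Lipschitz truncation \cite{AF}, for $k\ge1$ there are $Ck$-Lipschitz functions that agree with $\varphi_n$ outside a set of measure $C/k^2$. Truncate them at $\pm\|\varphi_n\|_\infty$ and multiply them by $\psi$. The resulting functions are admissible in Step 1, and their gradients differ from $\nabla\varphi_n$ by at most $C/k$ in $L^1$.

\emph{Step 3.} Let $\psi\in C_c^\infty(\Omega)$, and let $V_n$ be the gradient of the Newtonian potential with $\operatorname{div}V_n=\psi(\chi_n-\chi)$. Then $\{V_n\}$ is bounded in $W^{1,p}_{\rm loc}$ for every finite $p$, and $V_n\to0$ locally uniformly. By Step 2,
\[
0=\lim_n\int_\Omega\chi_n\operatorname{div}(\psi V_n)\dd x=\lim_n\int_\Omega\psi^2\chi_n(1-\chi)\dd x=\int_\Omega\psi^2\chi(1-\chi)\dd x .
\]
Hence $\chi\in\{0,1\}$ a.e.
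\end{proof}

\section{Liminf inequality}\label{sec:inf}

\begin{proposition}\label{prop:inf}
If $u_n\to u$ in $L^1(\Omega;\R^d)$, then $\f_0(u)\le\liminf_n\f_{\e_n}(u_n)$.
\end{proposition}

\begin{proof}
We may assume that the energies have a finite limit and that $e_{\e_n}(u_n)\dd x\stackrel*\rightharpoonup\lambda$. By Lemma \ref{lem:phases}, $u=\gamma(\chi)$ with $\chi:\Omega\to\{0,1\}$. In view of \eqref{eq:hull}, it suffices to prove that $z\cdot D\chi\le\lambda$ for $z=\nabla\sigma(\nu)$, $\nu\in\mathcal D$.

\emph{Step 1.} Fix $A\in\N$, $s>0$ and $0\le\varphi\in C_c^\infty(\Omega)$. Let $U_t:=\{\ell_\nu<t<\ell_\nu+s\varphi\}$. A point belongs to $\partial U_t$ for at most two values of $t$, so $\lambda(\partial U_t)=0$ for a.e.\ $t$. Take $v_n$ from Proposition \ref{prop:trunc}. The functions $t\mapsto\mm_{\e_n}(v_n,U_t)$ are uniformly bounded and vanish outside a fixed interval. Proposition \ref{prop:lens}, Fatou's lemma and Proposition \ref{prop:trunc} give
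\begin{align*}
-\int_\Omega\chi\big(\sigma(\nu+s\nabla\varphi)-\sigma(\nu)\big)\dd x&\le\int_\R\big(\lambda(U_t)+C_A\lambda(U_t\setminus Y_A)\big)\dd t\\
&=s\int_\Omega\varphi\dd\lambda+sC_A\int_{\Omega\setminus Y_A}\varphi\dd\lambda .
\end{align*}
Divide by $s$ and let $s\to0$. We find that $z\cdot D\chi$ is a signed Radon measure, and that $z\cdot D\chi\le\lambda$ on the Borel subsets of $Y_A$.

\emph{Step 2.} At each point of $X:=\Omega\setminus\bigcup_AY_A$ the upper $(N-1)$-dimensional density of $\lambda$ is infinite. Hence $\hno(X)=0$ by \cite[Theorem 2.56]{AFP}. Let $K\subset X$ be compact. Covering $K$ by balls, we find cut-off functions equal to $1$ on $K$, with supports shrinking to $K$ and gradients tending to zero in $L^1$. Since $\chi$ is bounded, $(z\cdot D\chi)(K)=0$. So $z\cdot D\chi$ does not charge $X$, and the proof is complete.
\end{proof}

\section{Limsup inequality}\label{sec:sup}

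\begin{proposition}\label{prop:sup}
For every $u\in L^1(\Omega;\R^d)$ there are $u_n\to u$ in $L^1$ with $\limsup_n\f_{\e_n}(u_n)\le\f_0(u)$.
\end{proposition}

\begin{proof}
Let $u=\gamma(\chi)$ with $\f_0(u)<\infty$, and let $0<\eta<1/4$. By Lemma \ref{lem:per}(iii) there is $f\in C_c^\infty(\R^N)$ with $\|f-\chi\|_{L^1(\Omega)}\le\eta^2$ and $\int_\Omega\sigma(\nabla f)\le\f_0(u)+\eta$. Apply Lemma \ref{lem:grid} with $B=\Omega$. By the mean value inequality there is $t_n\in(\eta,1-\eta)$ such that $g_n:=\gamma((f-t_n)/\e_n)$ satisfies
\[
\limsup_n\sum_{P\cap\Omega\ne\emptyset}\mm_{\e_n}(g_n,P)\le\frac{\f_0(u)+2\eta}{1-2\eta}.
\]
Let $u_n$ be a minimizer in each of these cubes. Then $u_n\in H^1(\Omega;\R^d)$, and its energy obeys the same bound. Poincar\'e's inequality in each cube gives
\[
\int_\Omega|u_n-g_n|^2\dd x\le CL^2\Big(\e_n+\int_{\{0<f-t_n<\e_n\}}|\nabla f|^2\dd x\Big).
\]
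This tends to zero, because the image of $|\nabla f|^2\dd x$ under $f$ has no atoms. For $\e_n<\eta/2$ we have $g_n=u$ wherever $|f-\chi|<\eta/2$. Hence $\limsup_n\|u_n-u\|_{L^1}\le C\eta$. A diagonal argument concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on $\sigma$ were proved in Section \ref{sec:sigma}, and (ii) follows from Propositions \ref{prop:inf} and \ref{prop:sup}. Under \eqref{eq:nondeg}, compactness is Proposition \ref{prop:comp}, and the limits are in $BV$ by (ii) and Lemma \ref{lem:per}(ii).

Conversely, suppose that $\sigma(\nu)=\sigma(-\nu)=0$ for some $\nu\in\Sn$. Then $\mathcal W\subset\nu^\perp$, so the laminates $u^{(k)}:=\gamma(\mathbf 1_{\{\sin(k\ell_\nu)>0\}})$ have $\f_0(u^{(k)})=0$. By (ii), if $k(n)\to\infty$ slowly enough, there are $u_n$ with $\f_{\e_n}(u_n)\to0$ and $u_n-u^{(k(n))}\to0$ in $L^1$. This sequence is equi-integrable and has no convergent subsequence.
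\end{proof}

\section{Optimality of the growth condition}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. Unless a large penalty is paid, the potential will force each unit of horizontal interface to emit a fibre. It will also force fibres to merge in pairs, at prescribed distances, into fibres of larger amplitude. An interface that crosses the whole container can continue this hierarchy up to the boundary. A small one cannot.

\subsection{The potential}

\emph{Parameters.} Increasing $r$ slightly, we may assume that $r>2$. Put $\beta:=q/2+1$. The inequality $q>q_N(r)$ allows us to choose $\theta>0$ with
\[
r-\frac{N-2}{N-1}\beta<\theta<\min\Big\{\frac r2-1,\frac\beta{N-1}\Big\}.
\]
Let $\kappa:=(\beta-(N-1)\theta)^{-1}$. Set $K_0=h_0=l_0:=1$ and, for $j\ge1$,
\[
K_j:=4\cdot2^{\kappa j},\qquad h_j:=2^{-\kappa\theta j},\qquad l_j:=2^{\lfloor(j-1)/(N-1)\rfloor}.
\]
These are the amplitude, width and length of a fibre of generation $j$. By the choice of $\theta$,
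\begin{equation}\label{eq:param}
K_j^\beta h_j^{N-1}\ge2^j,\qquad h_j^{-1}\le K_j^{r/2-1},\qquad\sum_jl_j^{2-N}h_j^{N-1}K_j^r<\infty .
\end{equation}

\emph{A periodic graph.} For $k\in\Z^N$ and $j\ge0$, place a vertex $(k,j)$ of generation $j$ at $k+\frac{h_j}2(1,\dots,1)$. Let $i(0):=N$. For $j\ge1$ let $i(j)\in\{1,\dots,N-1\}$ be congruent to $j$ modulo $N-1$. There are two kinds of edges of generation $j$: the \emph{axial} segments from $(k,j)$ to $(k+e_{i(j)},j)$ and, if $j\ge1$, the \emph{diagonal} segments from $(k,j-1)$ to $(k,j)$. We denote the generation of a vertex or an edge $\alpha$ by $j(\alpha)$.

\emph{Rooms.} Fix $0<c_2\ll c_1\ll1$. The room $T_v$ of a vertex $v$ is the open ball of radius $2c_1h_{j(v)}$ about it. To define the room $T_e$ of an edge $e$, remove from $e$ a piece of length $c_1h_{j(v)}$ at each endpoint $v$, and take the open $c_2h_{j(e)}$-neighborhood of the rest. If $v$ is an endpoint of $e$, then $T_e\cap T_v$ contains a ball $O_{v,e}$ of radius $c_2h_{j(e)}$. Let $T_\alpha^+$ be the $c_2h_{j(\alpha)}$-neighborhood of $T_\alpha$.

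The sets $T_v^+$ are pairwise disjoint. So are the sets $T_e^+$, because two shortened edges of generations $j\le j'$ are at distance at least $cc_1h_j$, with $c=c(N,h_1)>0$. This is clear for two diagonal edges and for two axial edges of the same generation. Two axial edges of different generations have a common constant coordinate, since $N\ge3$, and its values modulo $1$ are $h_j/2$ and $h_{j'}/2$. A diagonal edge and an axial edge are separated in any coordinate that is constant on the latter.

\emph{Labels.} A vertex has a finite set $\mathcal L_v$ of labels. Each $y\in\mathcal L_v$ prescribes a label $\pi_{v,e}(y)$ for every edge $e$ at $v$, as follows, where $c\in\{1,\dots,l_j-1\}$.
\[
\begin{array}{l|c|cccc}
&y&\text{diagonal in}&\text{axial in}&\text{axial out}&\text{diagonal out}\\\hline
j=0&0&-&0&0&0\\
&1&-&1&1&0\\
&2&-&0&1&1\\
&3&-&1&0&0\\\hline
j\ge1,\text{ idle}&0&0&0&0&0\\
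j\ge1,\text{ start}&1&1&0&2+\frac1{l_j}&0\\
j\ge1,\text{ pass}&2+\frac c{l_j}&0&2+\frac c{l_j}&2+\frac{c+1}{l_j}&0\\
j\ge1,\text{ merge}&4&1&3&0&1
\end{array}
\]
Let $\mathcal L_e$ be the set of labels that occur for $e$. The maps $\pi_{v,e}$ are $3$-Lipschitz.

\emph{Definition of $W$.} Let $a:=0$ and $b:=(1,1,0,\dots,0)$. Edges will use the first component of $p$ and vertices the second, so we write $p_e:=p_1$ and $p_v:=p_2$. Let $\mathcal K(x)$ consist of $b$ and of all $p\in\R^d$ such that
\begin{itemize}
\item $p_\alpha/K_{j(\alpha)}\in\mathcal L_\alpha$ whenever $x\in T_\alpha$;
\item $p_e/K_{j(e)}=\pi_{v,e}(p_v/K_{j(v)})$ whenever $x\in T_e\cap T_v$ and $v$ is an endpoint of $e$.
\end{itemize}
Note that $a\in\mathcal K(x)$. Let $\delta(x)$ be the minimum of $1/10$ and of the numbers $1/(10l_{j(\alpha)})$ with $x\in T_\alpha$. For $M\ge1$ set
\[
W(x,p):=\dist(p,\{a,b\})^r+M^2(1+|p|)^q\min\Big\{1,\frac{\dist(p,\mathcal K(x))}{\delta(x)}\Big\}.
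\]
This is a periodic Carath\'eodory function satisfying \eqref{eq:old} and \eqref{eq:rq}. All constants in the rest of the section are independent of $M$.

\subsection{Flat interfaces}

\begin{lemma}\label{lem:flat}
For every sequence $\e_n\to0^+$, each of the two functions $\gamma(\mathbf 1_{\{\pm x_N>0\}})$ is the limit in $L^1(Q;\R^d)$ of a sequence with $\limsup_n\f_{\e_n}(u_n,Q)\le C_0$.
\end{lemma}

\begin{proof}
Consider the plus sign. Give $(k,0)$ the label $0$, $2$ or $1$ according as $k_N$ is negative, zero or positive. Let $\Gamma_1:=\Z^{N-1}\times\{0\}$ and $\Gamma_{j+1}:=\{k\in\Gamma_j:k_{i(j)}\in2l_j\Z\}$. All coordinates of the points of $\Gamma_j$ are multiples of $l_j$, and $\Gamma_j$ is the disjoint union of $\Gamma_{j+1}$ and $\Gamma_{j+1}-l_je_{i(j)}$. For $j\ge1$ and $k\in\Gamma_{j+1}$, let $(k-l_je_{i(j)},j)$ be a start and $(k,j)$ a merge, and give the vertices between them the pass labels in increasing order. All other vertices are idle. The two endpoints of each edge prescribe the same label for it. Call all these labels $y_\alpha$.

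Let $\psi_\alpha$ be a cut-off function between $T_\alpha$ and $T_\alpha^+$ with $|\nabla\psi_\alpha|\le C/h_{j(\alpha)}$, and let $\phi(s):=\vartheta((5s-3)/2)$. Define
\[
u_1^*:=\max\Big\{\phi(x_N),\sum_eK_{j(e)}y_e\psi_e\Big\},\qquad u_2^*:=\max\Big\{\phi(x_N),\sum_vK_{j(v)}y_v\psi_v\Big\},
\]
and let the other components vanish. Then $u^*=a$ for $x_N\le0$ and $u^*=b$ for $x_N\ge1$. The only rooms that meet $\{3/5<x_N<1\}$ belong to edges of generation $0$ with label $1$. Hence $u^*(x)\in\mathcal K(x)$ for all $x$, and the penalty term in $W$ vanishes.

By \eqref{eq:param}, a bump of generation $j$ costs at most $Ch_j^{N-1}K_j^r$. Let $S\in\N$. If a nonzero bump of generation $j\ge1$ meets $(2,S)^{N-1}\times\R$, then its vertex, or the initial vertex of its edge, has $k_N=0$ and $k_1,\dots,k_{N-1}\in\{1,\dots,S\}$. Moreover, $N-2$ of these coordinates are multiples of $l_j$. So there are at most $3S^{N-1}l_j^{2-N}$ such bumps, and none if $l_j>S$. Thus $u^*$ is Lipschitz in $(2,S)^{N-1}\times\R$, and by \eqref{eq:param} its energy there is at most $CS^{N-1}$. The functions
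\[
u_n(x):=u^*\big(x/\e_n+\lceil3+1/\e_n\rceil(1,\dots,1,0)\big)
\]
have bounded energy in $Q$. They are bounded in $L^r$ and agree with the limit outside $\{0<x_N<\e_n\}$, so they converge in $L^1$.

For the minus sign, give $(k,0)$ the label $1$, $3$ or $0$ according as $k_N$ is negative, zero or positive, let all other vertices be idle, and use $\phi(s):=\vartheta(-5s/2)$.
\end{proof}

\subsection{Small inclusions}

Let $u\in H^1(Q/\e;\R^d)$ have finite energy $\mathcal E:=\f_1(u,Q/\e)$, where $\e$ is small. We consider the vertices with $|k|_\infty\le1/(3\e)$ and the edges at them. For $\alpha$ of generation $j$, choose a $3$-Lipschitz function $\Sigma_\alpha:\R\to[0,\max\mathcal L_\alpha]$ that vanishes on $(-\infty,1/2]$ and equals $y$ within distance $1/(10l_j)$ of each $y\in\mathcal L_\alpha$. Set
\[
f_\alpha:=\Sigma_\alpha\Big(\frac{u_\alpha}{K_j}\Big),\qquad y_\alpha:=\fint_{T_\alpha}f_\alpha\dd x,\qquad d_v:=\min_{y\in\mathcal L_v}\ \max_{e\text{ at }v}|y_e-\pi_{v,e}(y)| .
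\]
Let $\Delta_j$ be the sum of the defects $d_v$ over the vertices of generation $j$.

\begin{lemma}\label{lem:defect}
We have $\sum_j2^j\Delta_j\le C\mathcal E/M$.
\end{lemma}

\begin{proof}
Let $Z:=\{x:\dist(u(x),\mathcal K(x))<\delta(x)\}$. In $Z\cap T_\alpha$ we have $f_\alpha\in\mathcal L_\alpha$. In $Z\cap O_{v,e}$ we have
\begin{equation}\label{eq:compat}
f_v\in\mathcal L_v\quad\text{and}\quad f_e=\pi_{v,e}(f_v).
\end{equation}
This includes the points where $u$ is close to $b$: there $f_\alpha=1$ in generation $0$, and $f_\alpha=0$ in all other generations. Outside $Z$ we have $W(x,u)\ge cM^2K_{j(\alpha)}^q$ wherever $f_\alpha\ne0$. Hence, a.e.\ in a room $T_\alpha$ of generation $j$,
\[
MK_j^\beta|\nabla f_\alpha|\le Ce_1(u).
\]

Let $v$ have generation $j$, let $\mathcal E_v$ be the energy in the rooms of $v$ and of its edges, and put $\eta_v:=\mathcal E_v/(M2^j)$. Let $e$ be an edge at $v$, and let $\alpha$ be $v$ or $e$. Apply Poincar\'e's inequality along a chain of overlapping convex pieces of $T_\alpha$ of size comparable to $h_j$. With \eqref{eq:param}, this gives
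\[
\fint_{O_{v,e}}|f_\alpha-y_\alpha|\dd x\le Ch_j^{1-N}\int_{T_\alpha}|\nabla f_\alpha|\dd x\le C\eta_v .
\]
Condition \eqref{eq:compat} also holds where $f_e=f_v=0$. So it fails on a fraction of $O_{v,e}$ which is at most $C\mathcal E_v/(M^2K_j^qh_j^N)\le C\eta_v$. Here we used $K_j^qh_j^N\ge2^jK_j^{q/2-1}h_j\ge2^j$.

If $\eta_v$ is small, some point of $O_{v,e}$ therefore satisfies \eqref{eq:compat} and $|f_e-y_e|+|f_v-y_v|\le C\eta_v$. Let $y$ be a label nearest to $y_v$. Since $\pi_{v,e}$ is $3$-Lipschitz, we get $|y_e-\pi_{v,e}(y)|\le C\eta_v$ for every $e$ at $v$. Thus $d_v\le C\eta_v$. This is also true when $\eta_v$ is not small, because $d_v\le3$. Finally, $\sum_v\mathcal E_v\le3\mathcal E$.
\end{proof}

Call an edge \emph{active} if $y_e>1/2$. Call a vertex \emph{regular} if $d_v<1/2$, and in that case give it a label attaining $d_v$. At a regular vertex, the active edges are exactly those with a nonzero entry in the table. There are at most $2\Delta_j$ irregular vertices of generation $j$.

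For $j\ge1$ let $X_j(s)$ be $2^{j-1}$ times the number of active diagonal edges that end at a vertex $(k,j)$ with $|k_1|,\dots,|k_{N-1}|\le s$ and $|k_N|\le1/(4\e)$.

\begin{lemma}\label{lem:count}
We have $X_1(s)\le C\mathcal E$ for $s\le1/(4\e)$. If $j\ge1$ and $s+5l_j\le1/(4\e)$, then
\[
X_j(s)\le X_{j+1}(s+5l_j)+C2^j\Delta_j,\qquad X_{j+1}(s)\le X_j(s+5l_j)+C2^j\Delta_j .
\]
\end{lemma}

\begin{proof}
If a diagonal edge of generation $1$ is active, then $u_1\ge2$ on at least half of its room, and $W\ge1$ there. This gives the first bound.

Call a \emph{string} a sequence of consecutive regular vertices on an axial line of generation $j$ that consists of a start, fewer than $4l_j$ passes, and a merge. Different strings are disjoint. Across a regular pass $v$, the value $y_e$ increases by at least $1/l_j-2d_v$. Since $0\le y_e\le3$, any $4l_j$ consecutive regular passes have total defect at least $1/2$.

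Now move forward from a regular start. As long as the vertices we meet are regular, they are passes, until we reach a merge. So either the start belongs to a string, or we meet an irregular vertex or $4l_j$ passes. In the last two cases we stop, having collected defect at least $1/2$. Walks from different starts are disjoint. The same argument applies backward from a regular merge. Hence, in the region under consideration, all but $C\Delta_j$ regular starts and merges belong to strings.

Up to irregular vertices, the active diagonal edges of generation $j$ correspond to the starts and the merges, and those of generation $j+1$ correspond to the merges. Each string has length at most $5l_j$, and carries two edges of the first kind and one of the second. Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $\f_{\e_n}$ has a $\Gamma$-limit of the form \eqref{eq:per}. By Lemma \ref{lem:flat}, $\sigma(\pm e_N)\le C_0$. Let $E:=(-s,s)^{N-1}\times(0,t)$, where $s<1/4$ will be fixed below. Choose $t\in(0,1/4)$ so small that the limit energy of $\gamma(\mathbf 1_E)$ is less than $3C_0(2s)^{N-1}$, and let $\{u_n\}$ be a recovery sequence. For large $n$ we apply the two lemmas above with $\e:=\e_n$ and $u:=u_n(\e\,\cdot)$. With $L:=s/\e$ we have
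\[
\mathcal E\le3C_0(2L)^{N-1}.
\]

\emph{Step 1.} Let $e$ be an axial edge of generation $0$. Then $|y_e-1|\le C\int_{T_e}|u-b|$ and $y_e\le C\int_{T_e}|u-a|$. Moreover $\|u-\gamma(\mathbf 1_{E/\e})\|_{L^1}=o(\e^{-N})$. Hence all but $o(L^{N-1})$ of the vertical axial lines through $E/\e$ contain an active edge inside $E/\e$ and an inactive edge inside its reflection across $\{x_N=0\}$. Each such line has a vertex whose incoming axial edge is inactive and whose outgoing axial edge is active. This vertex is irregular or has label $2$. Therefore
\begin{equation}\label{eq:source}
X_1(L)\ge L^{N-1}-2\Delta_0 .
\end{equation}

\emph{Step 2.} Put $S_J:=5\sum_{1\le j<J}l_j\le C2^{J/(N-1)}$. If $L+2S_J\le1/(4\e)$, Lemmas \ref{lem:defect} and \ref{lem:count} give
\[
X_J(L+S_J)\le X_1(L+2S_J)+C\mathcal E/M\le C_1L^{N-1},
\]
where $C_1$ is independent of $M$, $s$, $t$ and $J$. Let $J$ be the least integer with $2^{J-1}>C_1L^{N-1}$. Then $S_J\le C_2L$, and the condition on $L+2S_J$ holds if we fix $s:=1/(4+8C_2)$. Since $X_J$ is an integer multiple of $2^{J-1}$, we conclude that $X_J(L+S_J)=0$.

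By \eqref{eq:source} and the other inequality of Lemma \ref{lem:count},
\[
L^{N-1}\le X_1(L)+2\Delta_0\le C\sum_j2^j\Delta_j\le\frac{C\mathcal E}M\le\frac{C_3}M\,L^{N-1}.
\]
This is a contradiction if $M>C_3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi, N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.
\bibitem{AK} M. A. Akcoglu, U. Krengel, \emph{Ergodic theorems for superadditive processes}, J. Reine Angew. Math. 323 (1981), 53--67.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{ABC} N. Ansini, A. Braides, V. Chiad\`o Piat, \emph{Gradient theory of phase transitions in composite media}, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 265--296.
\bibitem{BS} P. Bella, M. Sch\"affner, \emph{On the regularity of minimizers for scalar integral functionals with $(p,q)$-growth}, Anal. PDE 13 (2020), 2241--2257.
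\bibitem{BB} M. Bellieud, G. Bouchitt\'e, \emph{Homogenization of elliptic problems in a fiber reinforced structure. Non local effects}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998), 407--436.
\bibitem{BC} M. Briane, J. Casado-D\'iaz, \emph{A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian}, J. Differential Equations 260 (2016), 5678--5725.
\bibitem{CH} J. W. Cahn, J. E. Hilliard, \emph{Free energy of a nonuniform system. I. Interfacial free energy}, J. Chem. Phys. 28 (1958), 258--267.
\bibitem{CT} A. Chambolle, G. Thouroude, \emph{Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem}, Netw. Heterog. Media 4 (2009), 127--152.
\bibitem{CFLV} R. Choksi, I. Fonseca, J. Lin, R. Venkatraman, \emph{Anisotropic surface tensions for phase transitions in periodic media}, arXiv:2010.05849.
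\bibitem{CDP} R. Cristoferi, J. Deutsch, L. Pignatelli, \emph{Low regularity potentials in heterogeneous Cahn--Hilliard functionals}, arXiv:2603.25369.
\bibitem{CFG1} R. Cristoferi, I. Fonseca, L. Ganedi, \emph{Homogenization and phase separation with fixed wells -- the supercritical case}, SIAM J. Math. Anal. 57 (2025).
\bibitem{CFG2} R. Cristoferi, I. Fonseca, L. Ganedi, \emph{Homogenization and phase separation with fixed wells -- the subcritical case}, arXiv:2612.26649.
\bibitem{CFHP} R. Cristoferi, I. Fonseca, A. Hagerty, C. Popovici, \emph{A homogenization result in the gradient theory of phase transitions}, Interfaces Free Bound. 21 (2019), 367--408. Erratum: ibid. 22 (2020), 245--250.
\bibitem{Dac} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.
\bibitem{FT} I. Fonseca, L. Tartar, \emph{The gradient theory of phase transitions for systems with two potential wells}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 89--102.
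\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{LM} C. Licht, G. Michaille, \emph{Global-local subadditive ergodic theorems and application to homogenization in elasticity}, Ann. Math. Blaise Pascal 9 (2002), 21--62.
\bibitem{Mar} R. Marziani, \emph{$\Gamma$-convergence and stochastic homogenisation of phase-transition functionals}, ESAIM Control Optim. Calc. Var. 29 (2023), Paper No. 44.
\bibitem{Mod} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.
\bibitem{Mor} P. S. Morfe, \emph{Surface tension and $\Gamma$-convergence of Van der Waals--Cahn--Hilliard phase transitions in stationary ergodic media}, arXiv:1910.07682.
\bibitem{MW} P. S. Morfe, C. Wagner, \emph{Diffuse interface energies with microscopic heterogeneities I: Homogenization}, arXiv:2408.14914.
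\bibitem{RZ} M. Ruf, C. I. Zeppieri, \emph{Stochastic homogenization of degenerate integral functionals with linear growth}, arXiv:2210.14829.
\bibitem{St} P. Sternberg, \emph{The effect of a singular perturbation on nonconvex variational problems}, Arch. Rational Mech. Anal. 101 (1988), 209--260.
\bibitem{vdW} J. D. van der Waals, \emph{The thermodynamic theory of capillarity under the hypothesis of a continuous variation of density} (1893), English translation in J. Stat. Phys. 20 (1979).
\bibitem{Woj} S. Wojtowytsch, \emph{A note on spatially inhomogeneous Cahn--Hilliard energies}, arXiv:2408.02154.
\bibitem{Xia} Q. Xia, \emph{Optimal paths related to transport problems}, Commun. Contemp. Math. 5 (2003), 251--279.
\end{thebibliography}

\end{document}
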